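\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\MPS}{Matou\v{s}ek, P\v{r}\'{\i}v\v{e}tiv\'{y} and \v{S}kovro\v{n}}

\title{List Recovery of Random Low-Rate Linear Codes by Halving}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hair and Sahai proved that a random linear code of fixed dimension and length $n$ over a large
prime field has nearly optimal output list size for all input list sizes up to
$2^{\delta n/\log n}$. We give a short proof that uses no graph theory. It compares leading
monomials, and it uses the fact that a set of size $w$ can be halved at most $\log_2 w$ times.
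The proof also extends the range to $2^{\delta n}$, which is optimal up to the value of $\delta$.
As a by-product, $O(d\log N)$ generic projections determine any $N$ points in $\mathbb R^d$,
which is also the optimal order.
\end{abstract}

\section{Introduction}

Write $[n]=\{1,\dots,n\}$. A code $C\subseteq F^n$ is \emph{$(\alpha,\ell,L)$-list recoverable}
if, for all sets $S_1,\dots,S_n\subseteq F$ of size $\ell$, at most $L$ codewords $c\in C$
satisfy $c_i\in S_i$ for at least $(1-\alpha)n$ indices $i$. We prove the following.

\begin{theorem}\label{thm:main}
Fix $\alpha,\varepsilon\in(0,1)$ and an integer $d\ge1$, and put
\[
 K=\frac{1+\varepsilon}{1-\alpha},\qquad
 \delta=\frac{\varepsilon}{2K(d+1)},\qquad
 n_0=\left\lceil\frac{\log_2(2K)}{\delta}\right\rceil,\qquad
 f(n)=\lceil 1/\varepsilon\rceil\, d\,2^n\,(n4^n)^{d2^n}.
\]
Let $n\ge n_0$ and let $F$ be a finite field with $|F|\ge f(n)$. With probability at least
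$1-\varepsilon$, a uniformly random $d$-dimensional subspace of $F^n$ is
$(\alpha,\ell,K\ell)$-list recoverable simultaneously for all integers $1\le\ell\le2^{\delta n}$.
\end{theorem}

\paragraph{Previous results.}
The main theorem of Hair and Sahai~\cite[Theorem~1.1]{HS} gives this conclusion for prime fields
and $\ell\le 2^{\delta n/\ln n}$, with some $\delta>0$, some
$n_0=O_{\alpha,\varepsilon}(d\log(2d))$ and some computable $f$. They also show that, for a
constant $c=c(\alpha,\varepsilon)$, the conclusion fails when $2^{cn}\le\ell\le p$ for every linear
code of dimension at least two over a sufficiently large prime field
$\mathbb F_p$~\cite[Theorem~1.2]{HS}.

Their proof adapts an argument of \MPS~\cite{MPS} on reconstructing points from projections. It
builds an edge-colored graph of agreements and extracts a subgraph with a logarithmic expansion
property. It then analyzes a random process that exposes the colors one at a time, obtains $d$
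spanning trees with disjoint color sets, and shows that a determinant attached to these trees is
nonzero. Lester and S{\o}rensen~\cite{LS} tightened the same argument for the reconstruction
problem. Lin~\cite{Lin} recently shortened a related argument for rainbow cycles, again using
expansion and random colors. On $w$ vertices, all of these arguments need on the order of
$\log w\log\log w$ colors, which is the source of the exponent $n/\ln n$. I know of no earlier proof
of the Hair--Sahai theorem by a different route.

\paragraph{What is new.}
The main contribution is a simpler proof. Call it a \emph{collision} when two codewords are equal
in some coordinate. We show that, among any $w$ codewords of a generic code, each codeword can be
given at most $(d+1)\log_2w$ exceptional coordinates so that every collision is in an exceptional
coordinate of one of its two codewords (Proposition~\ref{prop:main}). The exceptional coordinates
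are defined explicitly, by applying a halving lemma in two rounds. This replaces the colored graph,
the expander, the random process and the spanning trees. Cramer's rule carries the statement over
to a random code, and list recovery follows by counting. As in~\cite{HS}, the probability is
bounded with the Schwartz--Zippel lemma, which is the only outside result the proof uses.

The result is also stronger. Our $n_0$ is $O_{\alpha,\varepsilon}(d)$ and is at least $4$, so that
$\ln n>1$. Thus Theorem~\ref{thm:main} contains the main theorem of~\cite{HS}, and it closes the
gap of $\log n$ between the exponents in the two theorems of~\cite{HS}.

Sections~\ref{sec:halving}--\ref{sec:random} contain the whole proof. Section~\ref{sec:more}
records some by-products.

\section{Halving}\label{sec:halving}

The following lemma is the familiar device of charging the smaller side. It underlies the
heavy-path decomposition of Sleator and Tarjan~\cite{ST} and the classical fact that $w$ vertices
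of a hypercube span $O(w\log w)$ edges.

\begin{lemma}\label{lem:halving}
Let $s_1,\dots,s_w$ be words of the same finite length, not necessarily distinct. There are sets of
positions $P_1,\dots,P_w$, each of size at most $\log_2w$, such that for all $u,v\in[w]$:
\begin{enumerate}
\item[(a)] if $s_u$ and $s_v$ first differ at position $t$, then $t\in P_u\cup P_v$;
\item[(b)] if $s_u$ and $s_v$ agree up to and including position $t$, then
$t\in P_u\iff t\in P_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $t$ in $P_v$ if, of the words that agree with $s_v$ before $t$ (counted with multiplicity), at
most half also agree with it at $t$. As we read $s_v$, the number of words that agree with it so
far starts at $w$ and stays at least $1$, so $|P_v|\le\log_2w$. Part~(a) holds because two
different letters cannot both have a strict majority. Part~(b) is immediate from the definition.
\end{proof}

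\section{Collisions in the generic code}\label{sec:generic}

Let $F$ be any field, and let $R=F[x]$ be the polynomial ring in the variables $x_{ij}$, where
$i\in[n]$ and $j\in[d]$. The $i$th coordinate of the generic code is the linear form
\[
 \Lambda_i(z)=x_{i1}z_1+\dots+x_{id}z_d .
\]

\begin{proposition}\label{prop:main}
For any distinct $q_1,\dots,q_w\in R^d$ there are sets $E_1,\dots,E_w\subseteq[n]$, each of size at
most $(d+1)\log_2w$, such that $i\in E_u\cup E_v$ whenever $u\ne v$ and
$\Lambda_i(q_u)=\Lambda_i(q_v)$.
\end{proposition}

\begin{proof}
View a monomial as a word of $n$ letters, whose $i$th letter is the vector of exponents of
$x_{i1},\dots,x_{id}$. Order the letters lexicographically, and then the words. This is the usual
lexicographic order on monomials, and it is preserved by multiplication. Say that two monomials
\emph{split at $i$} if they first differ in the $i$th letter. Note that
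\begin{equation}\label{eq:between}
 \text{if $a\ge c\ge b$ and $a,b$ split at $i$, then $a,c$ split at $i$ or $c,b$ split at $i$.}
\end{equation}
Indeed, $c$ shares its first $i-1$ letters with $a$ and $b$, and its $i$th letter cannot equal both
of theirs.

\medskip\noindent\emph{The sets $E_v$.}
List all monomials occurring in $q_1,\dots,q_w$ in decreasing order. For each $j\in[d]$, the
coefficient sequences of the $j$th entries $q_{1j},\dots,q_{wj}$ are $w$ words whose positions are
these monomials. Apply Lemma~\ref{lem:halving} to them, and let $L_v$ be the union over $j$ of the
resulting sets $P_v$. Thus $L_v$ is a set of at most $d\log_2w$ monomials.

Next, write the members of $L_v$ one after another, in decreasing order, to form a word $W_v$ of
$n|L_v|$ letters. Pad $W_1,\dots,W_w$ with trailing blanks to a common length, and apply
Lemma~\ref{lem:halving} again to get sets $P'_1,\dots,P'_w$. Put $i\in[n]$ in $E_v$ if
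\begin{enumerate}
\item[(i)] two members of $L_v$ split at $i$, or
\item[(ii)] some position in $P'_v$ is congruent to $i$ modulo $n$.
\end{enumerate}
By~\eqref{eq:between}, the two members in (i) can be taken to be consecutive in $L_v$. Hence
$|E_v|\le|L_v|+|P'_v|\le(d+1)\log_2w$.

\medskip\noindent\emph{A collision at $i$ gives two leading monomials that split at $i$.}
Suppose that $u\ne v$ and $\sum_jx_{ij}(q_{uj}-q_{vj})=0$. For each $j$ with $q_{uj}\ne q_{vj}$, let
$m_j$ be the largest monomial of $q_{uj}-q_{vj}$. Let $a=m_h$ be the largest of the $m_j$. Since
the sum vanishes, the largest of the monomials $x_{ij}m_j$ occurs twice, say
$x_{ij}m_j=x_{ik}m_k$ with $j\ne k$. So $m_j$ and $m_k$ differ in the $i$th letter and nowhere
else. They share their first $i-1$ letters with $a$, because $x_{ih}a\le x_{ij}m_j\le x_{ij}a$.
Therefore $a$ and $b$ split at $i$ for some $b\in\{m_j,m_k\}$.

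\medskip\noindent\emph{The index $i$ lies in $E_u\cup E_v$.}
By Lemma~\ref{lem:halving}(a), both $a$ and $b$ lie in $L_u\cup L_v$. By symmetry assume that
$a\in L_u$. If also $b\in L_u$, then $i\in E_u$ by (i). Otherwise $b\in L_v$, and we let $c$ be the
largest member of $L_v$ with $c\le a$. Then $a\ge c\ge b$, and \eqref{eq:between} leaves two cases.

If $c,b$ split at $i$, then $i\in E_v$ by (i).

Suppose instead that $a,c$ split at $i$. The vectors $q_u$ and $q_v$ have the same coefficients at
all monomials larger than $a$. So $L_u$ and $L_v$ have the same members larger than $a$, by
Lemma~\ref{lem:halving}(b). The words $W_u$ and $W_v$ begin with these common members and continue
with $a$ and $c$, respectively. Thus they first differ at a position congruent to $i$ modulo $n$.
This position lies in $P'_u\cup P'_v$, so $i\in E_u\cup E_v$ by (ii).
\end{proof}

\section{From the generic code to a random code}\label{sec:random}

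For an integer $B\ge2$, consider the linear system
\begin{equation}\label{eq:system}
 \Lambda_i(z_u)=\Lambda_i(z_v)\qquad(i\in[n],\ 1\le u<v\le B)
\end{equation}
in the $dB$ entries of unknown vectors $z_1,\dots,z_B$. Its coefficient matrix has entries $0$ and
$\pm x_{ij}$. Call a matrix $M\in F^{n\times d}$ \emph{$B$-generic} if every minor of the
coefficient matrix that is nonzero in $R$ is also nonzero at $x=M$.

\begin{lemma}\label{lem:count}
Let $M$ be $B$-generic, and let $y_1,\dots,y_w\in F^d$ be distinct, where $1\le w\le B$. For all
finite sets $S_1,\dots,S_n\subseteq F$,
\[
 \bigl|\{(v,i):(My_v)_i\in S_i\}\bigr|\ \le\ \sum_{i=1}^n|S_i|+(d+1)\,w\log_2w .
\]
\end{lemma}

\begin{proof}
We first lift $y=(y_1,\dots,y_w)$ to the generic code. Keep the unknowns $z_1,\dots,z_w$ and those
equations of~\eqref{eq:system} among them for which $(My_u)_i=(My_v)_i$. Let $r$ be the rank of this
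subsystem over the field $F(x)$, and let $\Delta$ be a nonzero $r\times r$ minor of it ($\Delta=1$
if $r=0$). Give the unknowns outside the columns of $\Delta$ their values in $y$. Solve the $r$
equations in the rows of $\Delta$ for the other $r$ unknowns by Cramer's rule. These rows span the
subsystem, so we obtain a solution $z$ of all the kept equations, with entries in $\Delta^{-1}R$.
Since $\Delta(M)\ne0$, we can evaluate $z$ at $x=M$, and the $r$ equations there have a unique
solution. Hence $z(M)=y$. The vectors $q_v=\Delta z_v\in R^d$ are therefore distinct, and
$\Lambda_i(q_u)=\Lambda_i(q_v)$ whenever $(My_u)_i=(My_v)_i$.

Take the sets $E_v$ from Proposition~\ref{prop:main}. For each $i$, the values $(My_v)_i$ with
$i\notin E_v$ are distinct, so at most $|S_i|$ of them lie in $S_i$. The pairs $(v,i)$ with
$i\in E_v$ number at most $(d+1)w\log_2w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
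Note that $\delta<1/(2d+2)$, so $n\ge n_0>2d+2$. Take $B=2^n$, and choose $M\in F^{n\times d}$
uniformly at random. The matrix of~\eqref{eq:system} has $dB$ columns and fewer than $nB^2$ rows. A
square submatrix can be specified by assigning to each column either a row or nothing. So there are
at most $(nB^2)^{dB}$ minors, each of degree at most $dB$. By the Schwartz--Zippel
lemma~\cite{Sch,Zip}, a nonzero polynomial of degree $D$ vanishes at a uniformly random point with
probability at most $D/|F|$. Thus $M$ fails to be $B$-generic with probability at most
\begin{equation}\label{eq:prob}
 dB\,(nB^2)^{dB}/|F|\ \le\ \varepsilon .
\end{equation}
A $B$-generic $M$ has rank $d$, because $\det(x_{ij})_{i,j\le d}$ is one of the minors (take $u=1$,
$v=2$ and the columns of $z_1$). So conditioning on rank $d$ can only increase the probability that
$M$ is $B$-generic. Under this conditioning, the code $\{My:y\in F^d\}$ is a uniformly random
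$d$-dimensional subspace.

Now let $M$ be $B$-generic and let $1\le\ell\le2^{\delta n}$. Suppose that
$w=\lfloor K\ell\rfloor+1$ distinct codewords each agree with some lists $S_1,\dots,S_n$ of size
$\ell$ in at least $(1-\alpha)n$ coordinates. We have $w\le2K\ell\le2^{2\delta n}\le B$. Dividing
the inequality of Lemma~\ref{lem:count} by $nw$ gives
\[
 1-\alpha\ \le\ \frac{\ell}{w}+\frac{(d+1)\log_2w}{n}\ <\ \frac1K+2\delta(d+1)
 \ =\ \frac{1+\varepsilon}{K}\ =\ 1-\alpha ,
\]
a contradiction.
\end{proof}

\section{By-products}\label{sec:more}

\paragraph{Field size.}
We took $B=2^n$ only for convenience. For a smaller range of $\ell$, any integer $B$ that exceeds
$K\ell$ throughout the range will do, and the field need only satisfy~\eqref{eq:prob}. With the
value of $B$ used in~\cite{HS}, this is a weaker requirement than their threshold
$hdB^2(B^2n)^{dB}$, where $h>2/\varepsilon$. So the simpler proof costs nothing in field size.

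\paragraph{Reconstruction from projections.}
How many linear forms on $\mathbb R^d$ are needed so that every multiset of $N$ points is
determined by its multisets of values under those forms? \MPS~\cite{MPS} showed that
$O(\log N\log\log N)$ suffice in the plane. Lester and S{\o}rensen~\cite{LS}, building
on~\cite{HS}, obtained $O(d\log N\log\log N)$ in general. In the other direction, Dym, Wellershoff,
Tsoukanis, Levy and Balan showed that more than $(d-1)\log_2N$ forms are needed
(see~\cite[Section~1.2]{LS}). The next corollary shows that the answer is $\Theta(d\log N)$ for all
$d,N\ge2$.

\begin{corollary}
Let $n>2(d+1)\log_2(2N)$, and let the entries of $M\in\mathbb R^{n\times d}$ be algebraically
independent over $\mathbb Q$, as they are for almost every $M$. Then any two distinct multisets of
at most $N$ points in $\mathbb R^d$ have distinct image multisets under one of the forms
$y\mapsto(My)_i$.
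\end{corollary}

\begin{proof}
The minors of~\eqref{eq:system} have integer coefficients, so $M$ is $2N$-generic. Suppose that two
distinct multisets have the same images. Let $y_1,\dots,y_w$ be the points at which their
multiplicities differ, so that $1\le w\le2N$. The differences of the multiplicities sum to zero on
each fiber of each form. Hence a fiber that contains one of the $y_v$ contains at least two, and
the set $S_i=\{(My_v)_i:v\in[w]\}$ has size at most $w/2$. Lemma~\ref{lem:count} gives
$nw\le nw/2+(d+1)w\log_2w$, so $n\le2(d+1)\log_2(2N)$, a contradiction.
\end{proof}

\end{document}
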